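# Descent of line bundles and the Picard group of the moduli of reductive torsors on an arbitrary curve

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a reductive group, $\tilde G\to G$ the simply connected cover of its derived group, and $X$ a projective curve. We ask which line bundles on the stack of $\tilde G$-bundles come from the stack of $G$-bundles. For $G=\mathrm{SL}_r/\mu_s$ and $X$ smooth of positive genus in characteristic $0$, Laszlo [L] showed that the power $\mathcal D^k$ of the determinant bundle descends exactly when $s/(s,r/s)$ divides $k$, which completed [B-L-S]. Teleman [T] then treated all complex semisimple groups, and Biswas and Hoffmann [B-H] all reductive groups in any characteristic. Fringuelli and Viviani [F-V] let the curve vary. In these works the curve is smooth and the group is constant. The results of [B-F] on singular curves, and of [H] and [D-H] on parahoric group schemes, describe the Picard group in the simply connected case.

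We remove both restrictions. The curve may be singular, reducible and non-reduced, and the characteristic is arbitrary. The group is a smooth affine group scheme over the curve, with connected fibres and generically reductive; it need not be split, tamely ramified or parahoric. Theorem 4.2 says that *a line bundle descends if and only if the global sections of the kernel act trivially on it and its level satisfies an integrality condition on a generalized Prym variety.* Theorem 4.9 gives the kernel of the pull-back.

This extends the criteria of [B-H] and [L] to every projective curve (Theorem 5.2, Corollary 5.3), where a new congruence links the rational components. We also evaluate the condition on the level for all absolutely almost simple groups. For $\mathrm{SU}_r/\mu_s$ the answer takes four forms, according to the genera of the curve and of its double cover (Corollary 5.5).

Testing descent on a maximal torus is the method of [L] and [B-H], and the use of an auxiliary group with simply connected derived group comes from [B-L-S]. Their proofs use that the morphism of moduli stacks is a torsor. This fails here: on a cuspidal cubic in characteristic $p$, the degree $0$ $\mathrm{PGL}_p$-bundles do not all lift to $\mathrm{SL}_p$. We therefore pass to deep congruence subgroups on the normalization, solve the problem there, and then remove the level structure.

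## Notation

The ground field $\mathbf k$ is algebraically closed. Stacks are algebraic, locally of finite type, with affine diagonal. We write $X^*(H)=\mathrm{Hom}(H,\mathbf G_m)$. A *curve* is a projective $\mathbf k$-scheme of pure dimension $1$.

A *model* on a curve $X$ is a smooth affine $X$-group scheme $\mathcal G$ with connected fibres which is reductive over a dense open set. The stack $\mathrm{Bun}_{\mathcal G}$ of torsors is algebraic [H-R], and smooth because $\dim X=1$. We denote by $\mathcal M_{\mathcal G}$ the component of the trivial torsor $e$. Every other component is of this form for an inner twist of $\mathcal G$.

Over the function field of a smooth curve, and over its completions, reductive groups are quasi-split and have trivial $H^1$ (Steinberg; [B-S], 8.6).

## 1. Generalities

**Lemma 1.1.–** *Let $\mathcal Y$ be a smooth connected stack and $V$ a smooth connected variety.*

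(a) *Every $\mathbf Z^n$-torsor on $\mathcal Y$ is trivial.*

(b) *Every unit on $V\times\mathcal Y$ is a product of units on the factors. If $V$ is rational, then $\mathrm{Pic}(V\times\mathcal Y)=\mathrm{Pic}(V)\oplus\mathrm{Pic}(\mathcal Y)$.*

*Proof*: Both statements are classical for schemes (for (b), see [Sa], 6.5 and 6.6). For (a), trivialize the torsor on a connected affine chart $W$. The resulting cocycle on $W\times_{\mathcal Y}W$ takes finitely many values. The set of values is stable under addition because $W$ is irreducible, so it is $\{0\}$. The torsor thus has a section on a dense open substack, and this section extends on every chart.

For (b), the case of schemes gives $pr_{2*}\mathbf G_m=\mathbf G_m\times\mathcal O(V)^*/\mathbf k^*$ and, for rational $V$, $R^1pr_{2*}\mathbf G_m=\mathrm{Pic}(V)$. Apply (a) and the Leray sequence. ∎

We write $\mathrm{Pic}^H(\mathcal Y)=\mathrm{Pic}([\mathcal Y/H])$ for the group of $H$-linearized line bundles.

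**Lemma 1.2.–** *Let $a:H\times\mathcal Y\to\mathcal Y$ be an action of a smooth connected algebraic group on a smooth connected stack. A line bundle $L$ is linearizable if and only if $a^*L\simeq pr_2^*L$. If $H$ is affine, there is an exact sequence*
$$\mathcal O(\mathcal Y)^*\to X^*(H)\to\mathrm{Pic}^H(\mathcal Y)\to\mathrm{Pic}(\mathcal Y)\to\mathrm{Pic}(H).$$

*Proof*: Normalize the isomorphism to be the identity on $1\times\mathcal Y$. The defect of the cocycle condition is a unit on $H\times H\times\mathcal Y$ which equals $1$ when either group coordinate is $1$. By Lemma 1.1(b) it equals $1$ everywhere. An affine $H$ is rational, so the same lemma gives the exact sequence, the last arrow being pull-back by an orbit map. ∎

**1.3.** Call a morphism $f$ of smooth stacks a *Pic-equivalence* if, for every smooth variety $V$, pull-back by $f\times\mathrm{Id}_V$ is an equivalence between the groupoids of line bundles. Such a morphism is bijective on components. If it is equivariant under a smooth group $H$, it induces an isomorphism on $\mathrm{Pic}^H$.

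By descent, $f$ is a Pic-equivalence if, smooth-locally on the target, it is one of the following:

* a projection whose fibre is the product of an affine space and a simply connected semisimple group;
* the quotient stack $[F^1/F^0]$ of a complex of vector bundles $F^0\to F^1$.

In the second case, use the nerve of $F^1\to[F^1/F^0]$, which consists of vector bundles.

**1.4.** Let $X$ be smooth, possibly disconnected. Let $S$ be a finite set meeting every component, and put $U=X-S$. A model is *small* if it is reductive over $U$ and has unipotent fibres over $S$.

Let $\mathcal H$ be a flat affine $X$-group of finite type and $D$ an effective divisor. The congruence subgroup $\mathcal H(D)$ is locally $\mathrm{Spec}\,\mathcal O[\mathcal H][\mathfrak a/t]$, where $\mathfrak a$ is the augmentation ideal and $t$ an equation of $D$. We use the following facts.

(a) If $\mathcal H$ is smooth, so is $\mathcal H(D)$. Its fibres over $D$ are vector groups, and its torsors are the $\mathcal H$-torsors trivialized along $D$. The same holds for a relative divisor in $X\times V$ [M-R-R].

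(b) A homomorphism $\mathcal H\to\mathcal H'$ given outside $D$ extends to $\mathcal H(nD)\to\mathcal H'$ for large $n$. Forming $\mathcal H(D)$ commutes with taking closures of subgroups. Both are immediate from the definition.

(c) If $\mathcal H$ is smooth over $U$, then $\mathcal H(nS)$ is smooth for large $n$ ([B-L-R], 3.3, Proposition 5).

(d) The quotient of a smooth affine $X$-group by a smooth closed normal subgroup is smooth and affine [An].

By formal gluing, $\mathrm{Bun}_{\mathcal G}$ is the quotient by $\prod_{x\in S}L_x^+\mathcal G$ of the stack of torsors on $U$ trivialized on the punctured discs around $S$. Loops at $S$ which normalize $\mathcal G$ therefore act on $\mathrm{Bun}_{\mathcal G}$ by right translation.

**Lemma 1.5.–** *A morphism $\mathcal G_1\to\mathcal G_2$ of small models which is an isomorphism over $U$ induces a Pic-equivalence on the stacks of torsors.*

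*Proof*: By 1.4(b) there is a chain $\mathcal G_1(nS)\to\mathcal G_2(mS)\to\mathcal G_1\to\mathcal G_2$. By 1.4(a), the composite of any two consecutive arrows induces a torsor under a smooth connected unipotent group, hence a Pic-equivalence. So all three arrows induce Pic-equivalences. ∎

Any two small models of the same group are dominated by a third, so we may change the small model freely.

Now let $\mathcal G$ be a model on an arbitrary curve $X$, and let $\nu:\tilde X\to X$ be the normalization of $X_{\rm red}$. Choose a finite set $S$, meeting every irreducible component, outside which $X_{\rm red}$ is smooth and $\mathcal G$ is reductive. Let $\tilde S$ be the reduced divisor $\nu^{-1}(S)$. Then $\mathcal G^+=(\nu^*\mathcal G)(\tilde S)$ is small. The group $H=\prod_{x\in S}\mathcal G_x$ acts on $\mathcal M^+=\mathcal M_{\mathcal G^+}$ by changing the trivializations.

**Lemma 1.6.–** *The stacks $\mathrm{Bun}_{\mathcal G}$ and $\mathrm{Bun}_{\mathcal G^+}$ have the same components, and $\mathrm{Pic}(\mathcal M_{\mathcal G})=\mathrm{Pic}^H(\mathcal M^+)$.*

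*Proof*: The stack $\mathrm{Bun}_{\mathcal G,S}$ of torsors trivialized at the points of $S$ is an $H$-torsor over $\mathrm{Bun}_{\mathcal G}$. It suffices to show that $\mathrm{Bun}_{\mathcal G,S}\to\mathrm{Bun}_{\mathcal G^+}$ is a Pic-equivalence.

Consider a square-zero thickening of curves with ideal $\mathcal I$. A family $E$ of torsors with affine base lifts to the thickening. Its stack of liftings is $[F^1/F^0]$, where $F^\bullet$ computes the cohomology of $\mathrm{ad}(E)\otimes\mathcal I$. By 1.3 we may therefore assume $X$ reduced.

Choose an ideal of $\nu_*\mathcal O_{\tilde X}$ contained in $\mathcal O_X$ and defining a subscheme $D\subset X$ with support $S$. By Milnor patching ([Fe], 2.2), torsors on $X$ trivialized along $D$ are the same as torsors on $\tilde X$ trivialized along $\nu^{-1}(D)$. Their stack is a torsor under a smooth connected unipotent group over each of $\mathrm{Bun}_{\mathcal G,S}$ and $\mathrm{Bun}_{\mathcal G^+}$. ∎

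## 2. Line bundles in the simply connected case

In this section and the next, $X,S,U$ are as in 1.4 and $K$ is the ring of rational functions on $X$. Let $G$ be a reductive $U$-group with a Borel subgroup containing a maximal torus $T$; these exist once $S$ is large enough. Let $\pi:\tilde G\to G$ be the simply connected cover of the derived group, $\tilde T=\pi^{-1}(T)$, and $\tilde\Lambda\subset\Lambda$ the cocharacter lattices. The Galois group permutes the simple coroots, so $\tilde T=\mathrm{Res}_{U'/U}\mathbf G_m$ with $U'\to U$ finite étale.

**2.1.** A *level* is a family of integers indexed by the $K$-simple factors of $\tilde G$. Levels form a group $\mathrm{Lev}(G)$. We view a level as a symmetric form $b$ on $\tilde\Lambda$: on each geometric factor it is the given multiple of the Weyl-invariant form for which short coroots have square $2$. We extend $b$ to $\Lambda_{\mathbf Q}$ by putting the central directions in its kernel.

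We use the following results of [F]. The affine Grassmannian of a split, simply connected, almost simple group $G_0$ is an increasing union of integral projective Schubert varieties. Its Picard group is $\mathbf Z$, by the degree on the Schubert line. On a smooth connected curve, the generator comes from $\mathrm{Bun}_{G_0}$.

Let $E$ be a torsor under a model $\tilde{\mathcal G}$ of $\tilde G$, and let $\Sigma\subset U$ be finite. The modifications of $E$ along $\Sigma$ form a product $\mathrm{Gr}_\Sigma(E)$ of such Grassmannians. By a Schubert variety in it we mean a product of Schubert varieties. When $E$ and $x\in U$ vary, the family $\mathrm{Gr}_x(E)$ is étale-locally constant. So the degrees of a line bundle on the Schubert lines are locally constant in $(x,E)$, and on a connected stack of torsors they define its *level*. The inverse of the determinant of cohomology of a representation has level $\sum\omega\otimes\omega$, summed over the weights ([B-H], §4).

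**Lemma 2.2.–** (a) *A torsor under a model of $\tilde G$ or of $T$ is trivial on a neighbourhood of any finite subset of $X$.*

(b) *Suppose that $\Sigma$ meets every component of $X$. Every point of $\mathrm{Gr}_\Sigma(e)$ is the image of $0$ under a morphism $\mathbf A^n\to\mathrm{Gr}_\Sigma(e)$ whose composite to $\mathrm{Bun}_{\tilde{\mathcal G}}$ is smooth at $0$.*

*Proof*: (a) The torsor is trivial over $K$ and over each $\hat{\mathcal O}_x$, so weak approximation suffices. It holds for $\tilde G$, whose big cell is rational. It holds for $T$, because $T$ is the quotient of an induced torus by a torus and the quotient map is onto on $K_x$-points.

(b) This argument is taken from [H]. The tangent space $H^1(X,\mathrm{ad}\,E)$ is a quotient of $\bigoplus_{x\in\Sigma}\mathrm{Lie}(\tilde G)\otimes K_x$. The Lie algebra of a simply connected group is spanned by the derivatives of conjugates $u_i:\mathbf G_a\to\tilde G$ of root subgroups. Modify $E$ by a suitable finite product of loops $u_i(z_it_x^{n_i})$. ∎

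The next proposition is close to [H], Theorem 3 (tame parahoric groups) and to [D-H], Theorem D (Iwahori level, characteristic $0$). We need it without their hypotheses. Embeddings of Dynkin index one were used for a similar purpose in [So].

**Proposition 2.3.–** *Let $\tilde{\mathcal G}$ be a small model of $\tilde G$. Every function on $\mathrm{Bun}_{\tilde{\mathcal G}}$ is constant, and the level is an isomorphism $\mathrm{Pic}(\mathrm{Bun}_{\tilde{\mathcal G}})\simeq\mathrm{Lev}(G)$.*

*Proof*: By Lemma 2.2(a), every point is joined to $e$ by a Schubert variety. This proves the first assertion, and connectedness.

*Injectivity.* Let $L$ have level $0$. By the see-saw theorem it is trivial on every Schubert variety of every $\mathrm{Gr}_\Sigma(E)$. An isomorphism $u:E\to E'$ defined near $S$ therefore gives an isomorphism of fibres $\tau_u:L_E\to L_{E'}$, by transport along any Schubert variety containing both points. These isomorphisms are compatible with composition. In particular they define a character $\chi$ of the abstract group $\tilde{\mathcal G}(\mathcal O_{X,S})$, where $\mathcal O_{X,S}$ is the semilocal ring at $S$.

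We claim that $\chi(g)=1$ when $g$ is close enough to $1$ at $S$. Write $g=u^-hu^+$ in the big cell, with all three factors close to $1$.

Identify the unipotent radical containing $u^\pm$, as a pointed $K$-variety, with a vector space. Since $u^\pm$ is close to the origin, $z\mapsto z\cdot u^\pm$ is a section of $\tilde{\mathcal G}$ over $(X-\Sigma)\times\mathbf A^1$ for some finite $\Sigma\subset U$. It defines a morphism from $\mathbf A^1$ to a Schubert variety. Hence $\chi(z\cdot u^\pm)$ is a unit on $\mathbf A^1$, and $\chi(u^\pm)=1$.

View $h$ as a rational function on $U'$ and put $h_z=1+z(h-1)$. This is a section of $\tilde{\mathcal G}$ near $S\times\mathbf A^1$, and its divisor is finite over $\mathbf A^1$. Choose a smooth connected curve $V$, finite over $\mathbf A^1$, over which this divisor becomes a combination $\sum_{j=1}^m n_jy_j$ of sections $y_j:V\to U'$.

The line bundles $\mathcal O(\sum_{j\le i}n_jy_j)$ are trivialized away from these sections, so they induce $\tilde{\mathcal G}$-torsors $E_i$ on $X\times V$. The torsor $E_0$ is trivial, and $h_z$ trivializes $E_m$. Each $E_i$ is a modification of $E_{i-1}$ along a single section of $U$. By étale local constancy and the see-saw theorem, the transport $L_{E_{i-1}}\to L_{E_i}$ is algebraic on $V$. Thus $\chi(h_z)$ is a unit on $V$. Its norm to $\mathbf A^1$ is $\chi(h_z)^{\deg(V/\mathbf A^1)}$, and is constant. So $\chi(h_z)$ is constant and $\chi(h)=\chi(h_0)=1$. This proves the claim.

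By Lemma 1.5 we may replace $\tilde{\mathcal G}$ by $\tilde{\mathcal G}(nS)$ and assume $\chi=1$. Transporting a basis of $L_e$ now gives a well-defined basis of every fibre $L_E$. This trivialization is algebraic on Schubert varieties, hence on the smooth charts of Lemma 2.2(b). So $L$ is trivial.

*Surjectivity.* Let $\mathrm{Res}_{K'/K}G'$ be a simple factor of $\tilde G$, with $G'$ absolutely almost simple and with split form $G_0$. We first construct a $K'$-homomorphism of Dynkin index one from $G'$ to a split simply connected group $G_1$. If $G'$ is split, take $G_1=G_0$. Otherwise use one of the inclusions of root systems
$$A_n\subset D_{2m}\ (m\gg0),\qquad D_n\subset B_n\ (n\ge5),\qquad D_4\subset F_4,\qquad E_6\subset E_7 .$$
The smaller system consists of long roots, so $G_0\to G_1$ has index one. Each automorphism of the smaller system is induced by the Weyl group of the larger. Hence a subgroup $F$ of the finite extended Weyl group of $G_1$ acts on $G_0$ and maps onto $\mathrm{Out}(G_0)$.

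The Galois group of $K'$ has cohomological dimension at most $1$, so it is projective ([Se], I.5.9). Lift to $F$ the homomorphism to $\mathrm{Out}(G_0)$ defined by $G'$, and twist $G_0\to G_1$ by this lift. All forms are quasi-split, so the twisted source is $G'$ and the twisted target is $G_1$.

Let $X'$ be the smooth curve with function field $K'$. By 1.4(b) we obtain a homomorphism $\tilde{\mathcal G}(D)\to\mathrm{Res}_{X'/X}G_1$ for some divisor $D$. Pull back the generator from $\mathrm{Bun}_{G_1}(X')$. It has level $1$ on the chosen factor and $0$ on the others. It descends to $\mathrm{Bun}_{\tilde{\mathcal G}}$, because forgetting the trivialization along $D$ is a Pic-equivalence by 1.3. ∎

## 3. The example of tori

**3.1.** Assume $X$ connected; in general one takes products over the components. Let $f:Y\to X$ be a Galois cover with group $\Gamma$, étale over $U$, which splits $T$. Let $\mathcal T$ be a small model of $T$. The characters of $f^*T$ extend to $f^*\mathcal T$, because its fibres are smooth and connected, and they are trivial on the fibres above $S$. So $\mathcal T$-torsors have no automorphisms, and $\mathrm{Bun}_{\mathcal T}$ is a smooth commutative group scheme.

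Let $P=\mathcal M_{\mathcal T}$, and let $A$ be the quotient of $P$ by its largest smooth connected affine subgroup. By 1.4(a) and (b), the abelian variety $A$ depends only on $T_K$, and it is an additive functor of $T_K$. We write $\tilde P,\tilde A$ for the same objects attached to $\tilde T$. Since $\tilde\Lambda_{\mathbf Q}$ is a direct summand of $\Lambda_{\mathbf Q}$, the homomorphism $\pi:\tilde A\to A$ has finite kernel.

By Lemma 1.2, $\mathrm{Pic}(A)\to\mathrm{Pic}(P)$ is onto. Its kernel consists of classes of extensions of $A$ by $\mathbf G_m$, so it lies in $\mathrm{Pic}^0(A)$. A line bundle on $P$ thus has a *class* in $\mathrm{NS}(A)$, which is the group of symmetric homomorphisms $A\to A^\vee$ ([Mu], §§20, 23). We write $\mathrm{Pic}^0(P)$ for the bundles of class $0$.

**Lemma 3.2.–** *The variety $A$ is the identity component of the group of coinvariants $(\Lambda\otimes\mathrm{Pic}_Y)_\Gamma$.*

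*Proof*: The norm $T_0=\mathrm{Res}_{Y/X}(\Lambda\otimes\mathbf G_m)\to T$ has a torus $T_1$ as kernel. By 1.4 this exact sequence extends to an exact sequence of small models, with $\mathrm{Bun}_{\mathcal T_0}=\Lambda\otimes\mathrm{Pic}_{Y,\mathfrak m}$ for some modulus $\mathfrak m$.

By Lemma 2.2(a), each of the three groups of torsors is generated by the torsors $\lambda(\mathcal O(y))$, where $y\in U$ and $\lambda$ is a cocharacter at $y$. So the smooth homomorphism $\mathrm{Bun}_{\mathcal T_0}\to\mathrm{Bun}_{\mathcal T}$ is onto. The cocharacters of $T_1$ are spanned by the images of the endomorphisms $\gamma-1$ of $T_0$, so its kernel is $\sum_\gamma(\gamma-1)\mathrm{Bun}_{\mathcal T_0}$. It remains to divide by the image of the connected affine group $\Lambda\otimes\ker(\mathrm{Pic}_{Y,\mathfrak m}\to\mathrm{Pic}_Y)$. ∎

**3.3.** The homomorphisms $f^*:A\to\Lambda\otimes J_Y$ and $\mathrm{Nm}:\Lambda\otimes J_Y\to A$ satisfy $\mathrm{Nm}\circ f^*=|\Gamma|$ and $f^*\circ\mathrm{Nm}=\sum\gamma$. Let $\theta_Y$ be the principal polarization of the Jacobian $J_Y$. For a level $b$, put
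$$\phi_b=\frac1{|\Gamma|}\,(f^*)^\vee\circ(b\otimes\theta_Y)\circ f^*\ \in\ \mathrm{Hom}(A,A^\vee)\otimes\mathbf Q .$$
This does not depend on $Y$.

**Definition 3.4.–** *The level $b$ is* admissible *if there is a symmetric homomorphism $\phi:A\to A^\vee$ with $\phi\circ\pi=\phi_b\circ\pi$.*

Admissibility depends only on $G_K$ and $b$, and is checked on each component of $X$ separately. For semisimple $G$, it says that $\phi_b$ lies in $\mathrm{Hom}(A,A^\vee)$.

## 4. Descent of line bundles

**Definition 4.1.–** *A* covering *is a morphism of models $\pi:\tilde{\mathcal G}\to\mathcal G$ which is the simply connected cover of the derived group over a dense open set, and such that $\tilde{\mathcal G}_x$ acts transitively on the variety of Borel subgroups of $\mathcal G_x$ for every closed point $x$.*

A reductive group scheme on any curve has a canonical covering. On a smooth curve every model has one (Lemma 5.1). The transitivity condition excludes maps such as the inclusion of an Iwahori model in a constant group.

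The stack $\mathrm{Bun}_{\tilde{\mathcal G}}$ is connected, by Lemma 1.6 and Proposition 2.3. Levels and admissibility are understood on the normalization $\tilde X$, through Lemma 1.6.

**Theorem 4.2.–** *Let $\pi:\tilde{\mathcal G}\to\mathcal G$ be a covering on an arbitrary curve $X$, and let $Z$ be the $\mathbf k$-group scheme of global sections of $\ker\pi$. A line bundle $L$ on $\mathcal M_{\tilde{\mathcal G}}$ is the pull-back of a line bundle on $\mathcal M_{\mathcal G}$ if and only if*

(i) *$Z\subset\mathrm{Aut}(e)$ acts trivially on the fibre $L_e$, and*

(ii) *the level of $L$ is admissible.*

We first treat small models on a smooth curve, with the notation of §§2–3.

**4.3.** Let $\hat G=\tilde G\rtimes T$. There is a central extension
$$1\to\tilde T\xrightarrow{\ c\ }\hat G\to G\to1,\qquad c(t)=(t^{-1},\pi t),\quad (g,t)\mapsto\pi(g)t .$$
We extend it to small models. Take a faithful representation of $\hat G$ over $U$. Extend it to a vector bundle $\mathcal V$ on $X$ whose completion at each $x\in S$ is graded by the weights of the maximal split subtorus of $T_{K_x}$.

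For large $n$, the closures $\tilde{\mathcal G},\mathcal T$ of $\tilde G,T$ in $\mathrm{GL}(\mathcal V)(nS)$ are small models, and $\mathcal T$ normalizes $\tilde{\mathcal G}$. After increasing $n$, the closure $\tilde{\mathcal T}$ of $c(\tilde T)$ in $\hat{\mathcal G}=\tilde{\mathcal G}\rtimes\mathcal T$ is small too. Put $\mathcal G=\hat{\mathcal G}/\tilde{\mathcal T}$. All these models are normalized by the split subtori of the $T_{K_x}$, regarded as split tori over $\hat{\mathcal O}_x$. We use these models up to the end of Proposition 4.5.

The morphism $q:\mathrm{Bun}_{\hat{\mathcal G}}\to\mathrm{Bun}_{\mathcal T}$ is smooth and has a section $\sigma$. Its fibre over $\xi$ is the stack of torsors under the twist $\tilde{\mathcal G}^\xi$, to which Proposition 2.3 applies. In particular $\hat{\mathcal M}=q^{-1}(P)$ is connected.

The morphism $\mathrm{Bun}_{\hat{\mathcal G}}\to\mathrm{Bun}_{\mathcal G}$ is smooth. It is surjective, because torsors are generically trivial and $\hat G(K_x)\to G(K_x)$ is onto. So it is a torsor under $\mathrm{Bun}_{\tilde{\mathcal T}}$. As $\tilde T$ is induced, the group of components of $\mathrm{Bun}_{\tilde{\mathcal T}}$ is free of finite rank. Lemma 1.1(a) then shows that
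$$\hat{\mathcal M}\to\mathcal M_{\mathcal G}\ \text{ is a }\tilde P\text{-torsor.}$$

**Lemma 4.4.–** *Let $V$ be a smooth connected variety over $P$, and put $\hat{\mathcal M}_V=V\times_P\hat{\mathcal M}$. Pull-back is an equivalence from line bundles on $V$ to line bundles on $\hat{\mathcal M}_V$ of level $0$ on the fibres. For every level $b$ there is a unique $L_b\in\mathrm{Pic}(\hat{\mathcal M})$ of level $b$ with $\sigma^*L_b$ trivial.*

*Proof*: The level is the same on all fibres, by 2.1. Functions are constant on the fibres, so pull-back is fully faithful.

Let $L$ have level $0$ and be trivialized along $\sigma$. By Proposition 2.3, this trivialization extends uniquely to each fibre. Étale-locally on $V$, trivialize the given $\mathcal T$-torsor on the formal discs around a finite set $\Sigma\subset U$. This gives a morphism $V\times\mathrm{Gr}_\Sigma(e)\to\hat{\mathcal M}_V$. By the see-saw theorem, the fibrewise trivialization is algebraic on the product of $V$ with any Schubert variety. Lemma 2.2 provides, around every point, a smooth chart open in $V\times\mathbf A^n$ which factors through such a product. So $L$ is trivial.

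It follows that $L_b$, with its trivialization along $\sigma$, is unique up to unique isomorphism. We may therefore construct it smooth-locally near a point $\xi\in P$.

By Serre duality there are distinct points $y_j\in U$ and cocharacters $\lambda_j$ at $y_j$ such that the principal parts $d\lambda_j/t_{y_j}$ span $H^1(X,\mathrm{Lie}\,\mathcal T)$. Let the $y_j$ move in étale neighbourhoods, with parameter $v\in V$ and base point $v_0$. Put
$$\eta_v=\bigotimes_j\lambda_j(\mathcal O(y_j(v))),\qquad \xi_v=\xi\otimes\eta_{v_0}^{-1}\otimes\eta_v .$$
The resulting morphism $V\to P$ is smooth at $v_0$. By Lemma 2.2(a), $\xi\otimes\eta_{v_0}^{-1}$ is trivial near $S$ and the $y_j$. After shrinking $V$, the family $\xi_V$ is therefore trivial outside a union $D$ of disjoint sections of $U\times V$.

Thus $\tilde{\mathcal G}^{\xi_V}$ is identified with $\tilde{\mathcal G}\times V$ outside $D$, and this identification extends to $\tilde{\mathcal G}^{\xi_V}(nD)\to\tilde{\mathcal G}\times V$ for large $n$. Pull back the line bundle of level $b$ given by Proposition 2.3. By 1.3 it descends to $\hat{\mathcal M}_V$. Finally, normalize it along $\sigma$. ∎

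**Proposition 4.5.–** *For a small model $\mathcal G$, the levels of the line bundles on $\mathcal M_{\mathcal G}$ are exactly the admissible levels.*

*Proof*: By Lemma 1.5 we may use the model of 4.3. The inclusion $\tilde T\times T\subset\hat G$ extends to the models and gives $j:\tilde P\times P\to\hat{\mathcal M}$. Put $m(\tilde p,p)=\pi\tilde p+p$. We first show that
$$j^*L_b\ \text{ has class }\ m^*\phi_b-pr_2^*\phi_b .\tag{1}$$

Néron–Severi groups of abelian varieties are torsion free. So it suffices to check (1) for one non-zero level supported on each simple factor of $\tilde G$. Let $\mathfrak v\subset\mathrm{Lie}\,\tilde{\mathcal G}$ be the subbundle defined by that factor, and let $\kappa=\sum\alpha\otimes\alpha$, summed over its roots. The line bundle $\Delta:E\mapsto\det R\Gamma(Y,f^*\mathfrak v_E)^{-1}$ on $\hat{\mathcal M}$ has level $|\Gamma|\kappa$.

Filter $f^*\mathfrak v$ by subbundles stable under the torus, with quotients of rank one. Each root $\alpha$ contributes $(\alpha\circ f^*\circ m)^*\theta_Y$ to the class of $j^*\Delta$. This class is therefore $|\Gamma|\,m^*\phi_\kappa$. Since $L_{|\Gamma|\kappa}=\Delta\otimes q^*\sigma^*\Delta^{-1}$, formula (1) follows.

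By Lemma 4.4, a line bundle of level $b$ on $\hat{\mathcal M}$ has the form $L=L_b\otimes q^*N$. By Lemma 1.2, it descends to $\mathcal M_{\mathcal G}$ if and only if $a^*L\otimes pr_2^*L^{-1}$ is trivial on $\tilde P\times\hat{\mathcal M}$. This bundle has level $0$, because it is trivial on $0\times\hat{\mathcal M}$. By Lemma 4.4, its triviality can be tested along $\mathrm{Id}\times\sigma$. Since $\tilde p\cdot\sigma(p)=j(-\tilde p,\,p+\pi\tilde p)$, the condition becomes
$$j^*L_b\simeq m^*N\otimes pr_2^*N^{-1}.\tag{2}$$

Let $\phi$ be the class of $N$. By (1), the two sides of (2) have the same class if and only if $m^*(\phi-\phi_b)=pr_2^*(\phi-\phi_b)$. This means that $(\phi-\phi_b)\circ\pi=0$. So admissibility is necessary.

Conversely, choose $N$ whose class $\phi$ satisfies this equation. The two sides of (2) then differ by an element of $\mathrm{Pic}^0(\tilde P\times P)$ trivial on $0\times P$, that is, by an element of $\mathrm{Pic}^0(\tilde P)$. The map $\mathrm{Pic}^0(P)\to\mathrm{Pic}^0(\tilde P)$ is onto, because $\tilde A\to A$ has finite kernel. So (2) holds after tensoring $N$ by an element of $\mathrm{Pic}^0(P)$. ∎

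**4.6.** We return to the covering of Theorem 4.2. Take $S$ so large that §2 applies to $(\tilde X,\tilde S)$. Define $\mathcal M^+,H$ as in Lemma 1.6, and likewise $\tilde{\mathcal M}^+,\tilde H$ for $\tilde{\mathcal G}$. Choose Borel subgroups $\tilde B\subset\tilde H$, $B\subset H$, and maximal tori $\tilde R=\prod\tilde R_x\subset\tilde B$, $R=\prod R_x\subset B$, compatible with $\pi$. Consider the square
$$\begin{matrix}\mathrm{Pic}(\mathcal M_{\mathcal G})&\longrightarrow&\mathrm{Pic}^R(\mathcal M^+)\\ \downarrow&&\downarrow\\ \mathrm{Pic}(\mathcal M_{\tilde{\mathcal G}})&\longrightarrow&\mathrm{Pic}^{\tilde R}(\tilde{\mathcal M}^+).\end{matrix}\tag{3}$$

We have $\mathrm{Pic}^R=\mathrm{Pic}^B$, and $[\mathcal M^+/B]\to[\mathcal M^+/H]$ is a bundle of flag varieties. So the top arrow is injective, and its image consists of the line bundles trivial on a fibre $H/B$. The same holds for the bottom arrow. By hypothesis $\tilde H/\tilde B\to H/B$ is onto. It is therefore injective on Picard groups, since a numerically trivial line bundle on a flag variety is trivial. Hence *the square (3) is cartesian*.

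Next we move the tori into $T$. For $y\in\tilde S$ above $x$, lift $\tilde R_x$ to a split torus of $\nu^*\tilde{\mathcal G}$ over $\hat{\mathcal O}_y$. Then lift $R_x$ into the smooth centralizer of its image in $\nu^*\mathcal G$. Such lifts exist and are unique up to conjugation ([SGA3], IX and XI), so the two lifts are compatible with $\pi$.

The torus $T_{K_y}$ contains a maximal split torus of $G_{K_y}$, and $G(K_y)=T(K_y)\,\pi\tilde G(K_y)$. So an element of $\tilde G(K_y)$ conjugates $R_x$ into $T$, and hence $\tilde R_x$ into $\tilde T$. Conjugating the local models by these elements changes neither the stacks nor the torus actions, up to right translation.

By Lemma 1.5, we can now compute the right column of (3) with the models of 4.3, which are normalized by $R$ and $\tilde R$. Gluing at $\tilde S$ gives homomorphisms $R\to P$ and $\tilde R\to\tilde P$, written $t\mapsto[t]$. We obtain a complex of commutative algebraic groups
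$$\tilde R\xrightarrow{\ \delta\ }\tilde P\times R\xrightarrow{\ \varepsilon\ }P,\qquad\delta(t)=(-[t],\pi t),\quad\varepsilon(\tilde p,t)=\pi\tilde p+[t].\tag{4}$$
Kernels are taken as group schemes. The group $C=\ker\varepsilon$ is affine, because $\tilde A\to A$ has finite kernel. It is therefore the product of a diagonalizable group and a unipotent group.

By Proposition 2.3, the subgroup of level $0$ in $\mathrm{Pic}^{\tilde R}(\tilde{\mathcal M}^+)$ is $X^*(\tilde R)$. Let $\Pi$ be the subgroup of level $0$ in $\mathrm{Pic}^R(\mathcal M^+)$.

**Lemma 4.7.–** *There is an exact sequence*
$$0\to\mathrm{Pic}(\mathrm{coker}\,\varepsilon)\to\Pi\xrightarrow{\ w\ }X^*(C)\to0,$$
*and $\pi^*:\Pi\to X^*(\tilde R)$ is given by $N\mapsto w(N)\circ\delta$.*

*Proof*: By 4.3 and Lemma 4.4, $\Pi=\mathrm{Pic}^{\tilde P\times R}(P)$, the action being through $\varepsilon$. The group $C$ acts on the fibres of a linearized bundle $N$ by a character $w(N)$, which is constant because $P$ is reduced and connected. Descent identifies $\ker w$ with $\mathrm{Pic}(\mathrm{coker}\,\varepsilon)$.

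The pull-back of $N$ to $\tilde{\mathcal M}^+=q^{-1}(0)$ is constant with fibre $N_0$. Since $(t,1)=c(t)^{-1}(1,\pi t)$ in $\hat G$, the torus $\tilde R$ acts on this fibre through $\delta$.

It remains to show that $w$ is onto. Let $I$ be the image of $\varepsilon$. Pushing out $0\to C\to\tilde P\times R\to I\to0$ by a character of $C$ gives a commutative extension of $I$ by $\mathbf G_m$. It comes with a splitting over $\tilde P\times R$ which restricts to that character. This extension splits over the largest smooth connected affine subgroup of $I$, so it comes from the abelian quotient $A_I$ of $I$. As $A_I\to A$ has finite kernel, $A^\vee\to A_I^\vee$ is onto. So it is the restriction of an extension of $P$ by $\mathbf G_m$. The corresponding line bundle on $P$, linearized by the splitting, has the given character. ∎

**Lemma 4.8.–** *Let $Z'=\ker\delta$. There is a homomorphism $Z'\to Z$ whose composite with evaluation at $S$ is the inclusion $Z'\subset\tilde R\subset\tilde H$.*

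*Proof*: Let $(t_x)$ be a point of $Z'$ with values in a $\mathbf k$-algebra $O$. The $\tilde{\mathcal T}$-torsor glued from it is trivial. So there is a unique $t\in\tilde T(U_O)$ such that $t\,t_{\nu(y)}^{-1}$ is a section of $\tilde{\mathcal T}$ on the formal disc at each $y\in\tilde S$.

On the splitting cover $Y$, the $t_x$ are constant, and sections of $\tilde{\mathcal T}$ are regular units equal to $1$ above $\tilde S$ (see 3.1). Hence $t$ extends to $Y_O$ and is constant on each component. It follows that $t=t_{\nu(y)}$ on each punctured disc. In particular $\pi t=1$, so $t$ is central and is unaffected by the conjugations made in 4.6. We obtain a central homomorphism $Z'\times\tilde X\to\nu^*\tilde{\mathcal G}$, killed by $\pi$, whose value at $y$ depends only on $\nu(y)$.

The functor $\underline{\mathrm{Hom}}_X(Z',\tilde{\mathcal G})$ is a smooth $X$-scheme ([SGA3], XI.4.2). Its relative tangent spaces are $\mathfrak g/\mathfrak g^{Z'}$, where $\mathfrak g=\mathrm{Lie}\,\tilde{\mathcal G}_x$. So the open part on which $Z'$ acts trivially on $\mathfrak g$ is étale over $X$. A section over $\tilde X$ of an étale $X$-scheme descends to $X$ if its value at $y$ depends only on $\nu(y)$, as one sees on henselizations. This gives $Z'\times X\to\tilde{\mathcal G}$. Its composite with $\pi$ is trivial at every point, hence trivial, by the same étaleness for $\mathcal G$. ∎

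*Proof of Theorem 4.2*: Condition (i) is necessary because $Z$ is the kernel of $\mathrm{Aut}(e)\to\mathrm{Aut}(\pi_*e)$. Condition (ii) is necessary by Proposition 4.5.

Assume both. Proposition 4.5 gives a line bundle $L'$ on $\mathcal M^+$ with the same level as $L$. It is $R$-linearizable because $\mathrm{Pic}(R)=0$. In $\mathrm{Pic}^{\tilde R}(\tilde{\mathcal M}^+)$, the class of $L\otimes\pi^*L'^{-1}$ is then a character $\chi$ of $\tilde R$.

By Lemma 4.8, $Z'$ acts by automorphisms on the base point of $[\tilde{\mathcal M}^+/\tilde R]$, through its inclusion in $\tilde R$. It acts trivially on the fibre of $L$, by (i). It acts trivially on the fibre of $\pi^*L'$, since $\pi$ kills it. So $\chi$ is trivial on $Z'$.

Thus $\chi$ is a character of the subtorus $\delta(\tilde R)$ of $C$, and it extends to $C$. By Lemma 4.7, it comes from $\Pi$. Hence $L$ comes from $\mathrm{Pic}^R(\mathcal M^+)$. Since (3) is cartesian, $L$ comes from $\mathrm{Pic}(\mathcal M_{\mathcal G})$. ∎

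**Theorem 4.9.–** *For any covering, the kernel of $\pi^*:\mathrm{Pic}(\mathcal M_{\mathcal G})\to\mathrm{Pic}(\mathcal M_{\tilde{\mathcal G}})$ is computed by the complex (4):*
$$0\to\mathrm{Pic}(\mathrm{coker}\,\varepsilon)\to\ker\pi^*\to X^*(\ker\varepsilon/\mathrm{im}\,\delta)\to0 .$$
*The term on the left vanishes if $\mathcal G$ is generically semisimple.*

*Proof*: The two columns of (3) have the same kernel, which Lemma 4.7 computes. In the semisimple case $\tilde T\to T$ is an isogeny. So the smooth connected group $\mathrm{coker}\,\varepsilon$ is killed by an integer. It is then unipotent, and its Picard group is trivial. ∎

**Remark 4.10.–** Lemmas 1.2 and 1.6 and Proposition 2.3 give the exact sequence
$$0\to\bigoplus_{x\in S}X^*(\tilde{\mathcal G}_x)\to\mathrm{Pic}(\mathcal M_{\tilde{\mathcal G}})\to\mathrm{Lev}(G)\to\bigoplus_{x\in S}\mathrm{Pic}(\tilde{\mathcal G}_x).$$
In particular $\mathrm{Pic}(\mathcal M_{\tilde{\mathcal G}})=\mathrm{Lev}(G)$ for the canonical covering of a reductive group scheme on any curve. For general models we do not evaluate the last arrow, whose target is finite. Theorems 4.2 and 4.9 do not depend on it.

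## 5. Applications to constant and unitary groups

We first check that on a smooth curve the theorems apply to every model.

**Lemma 5.1.–** *Every model $\mathcal G$ on a smooth curve has a covering.*

*Proof*: It suffices to work over $\hat{\mathcal O}_x$. The group $\Omega=\pi^{-1}\mathcal G(\hat{\mathcal O}_x)\subset\tilde G(K_x)$ is bounded, so it preserves a lattice $\mathcal V$ in a faithful representation. Take the closure of $\tilde G$ in $\mathrm{GL}(\mathcal V)\times\mathcal G$, and then its group smoothening ([B-L-R], 7.1). This is a smooth affine group whose group of integral points is $\Omega$. Let $\tilde{\mathcal G}$ be its identity component.

A cocharacter $\lambda$ of $\mathcal G_x$ lifts to $\hat{\mathcal O}_x$, where it defines a smooth unipotent subgroup $U_{\mathcal G}(\lambda)$ with connected fibres ([C-G-P], 2.1.8). The generic fibre of this subgroup lifts to $\tilde G$, and its integral points go into $\Omega$. So the lift extends to $U_{\mathcal G}(\lambda)\to\tilde{\mathcal G}$ ([B-T], 1.7.6). The groups $U_{\mathcal G_x}(\lambda)$ generate a group which is transitive on the flag variety of $\mathcal G_x$. ∎

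Let $X$ be a connected curve, and let $\tilde X_1,\dots,\tilde X_n$ be the components of $\tilde X$, of genera $g_i$. Let $G$ be a reductive $\mathbf k$-group, and put $\Lambda_{\rm der}=\Lambda\cap\tilde\Lambda_{\mathbf Q}$. By Lemma 1.6 and the smooth case, the components of $\mathrm{Bun}_G$ are indexed by $(\Lambda/\tilde\Lambda)^n$.

Choose a $T$-bundle of multidegree $d=(d_i)\in\Lambda^n$. Twisting $\tilde G\to G$ by it gives a covering, and so a morphism $\mathcal M_{\tilde G}(d)\to\mathcal M_G(d)$ to the corresponding component. By Remark 4.10, line bundles on $\mathcal M_{\tilde G}(d)$ are classified by their levels $(b_1,\dots,b_n)$.

**Theorem 5.2.–** *The line bundle of level $(b_i)$ descends to $\mathcal M_G(d)$ if and only if*
$$b_i(\Lambda,\Lambda_{\rm der})\subset\mathbf Z\ \text{ whenever }g_i>0,\qquad\text{and}\qquad\sum_ib_i(d_i,\lambda)\in\mathbf Z\ \text{ for all }\lambda\in\Lambda_{\rm der}.$$

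*Proof*: On $\tilde X_i$ we have $A=\Lambda\otimes J_{\tilde X_i}$ and $\phi_{b_i}=b_i\otimes\theta$. If $g_i=0$, every level is admissible. Suppose $g_i>0$. If $b_i$ is admissible, then $\phi_{b_i}$ is a homomorphism on $\Lambda_{\rm der}\otimes J_{\tilde X_i}$, so $b_i(\Lambda,\Lambda_{\rm der})\subset\mathbf Z$. Conversely, $\Lambda_{\rm der}$ is a direct summand of $\Lambda$, so such an integral pairing extends to an integral symmetric form on $\Lambda$. This form provides $\phi$.

Since $\Gamma(X,\mathcal O_X)$ is a local Artin algebra, $Z$ is the product of $Z_0=\ker(\tilde G\to G)$ and a unipotent group. The torus $\tilde T\supset Z_0$ acts on $L_e$ by a character which is linear in the level. Take the inverse determinant of cohomology on $\tilde X_i$ of the Lie algebra of one simple factor, which has level $\kappa$. By Riemann–Roch its character is
$$-\sum_\alpha(\alpha(d_i)+1-g_i)\,\alpha=-\kappa(d_i,\cdot).$$
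So in general the character is $-\sum_ib_i(d_i,\cdot)$. It is trivial on $Z_0$ exactly when it is integral on $\Lambda_{\rm der}$. Apply Theorem 4.2. ∎

Now let $G=\mathrm{SL}_r/\mu_s$, with $r\ge2$ and $s\mid r$. Fix a line bundle $\mathcal N$ on $X$, and let $d_i\in\mathbf Z$ be the degree of $\mathcal N^{r/s}$ on $\tilde X_i$. Then $\mathcal M_{\tilde G}(d)$ can be taken to be the stack of rank $r$ vector bundles with determinant $\mathcal N^{r/s}$. Its Picard group is freely generated by the bundles $\mathcal D_i=\det R\Gamma(\tilde X_i,\nu^*E)^{-1}$.

**Corollary 5.3.–** *On any connected curve and in any characteristic, $\bigotimes\mathcal D_i^{k_i}$ descends to the stack of $\mathrm{SL}_r/\mu_s$-bundles if and only if*
$$\frac{s}{(s,r/s)}\ \Big|\ k_i\ \text{ whenever }g_i>0,\qquad\text{and}\qquad s\ \Big|\ \sum_ik_id_i .$$

*Proof*: Let $\omega$ be the first fundamental coweight. Its square for the form of level $1$ is $(r-1)/r$. We have $\Lambda=\tilde\Lambda+\mathbf Z\,(r/s)\omega$, and the multidegree is $(d_i\omega)$. The conditions of Theorem 5.2 read $s\mid k_i(r/s)(r-1)$ and $s\mid(r-1)\sum k_id_i$. Finally, $r-1$ is prime to $s$. ∎

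The determinant bundle of $X$ itself is $\bigotimes\mathcal D_i^{m_i}$, where the $m_i$ are the multiplicities of the components, as one sees by comparing levels. For smooth $X$ of positive genus, the second condition follows from the first, and we recover the theorem of [L]. For two lines meeting in a point, with $G=\mathrm{PGL}_2$ and $d=(1,1)$, the bundle $\mathcal D_1\otimes\mathcal D_2$ descends although neither factor does.

We turn to non-split groups. Admissibility is checked on each component of the normalization, so we may take $X$ smooth and connected.

**Theorem 5.4.–** *Let $G$ be semisimple, and suppose that $T$ is split by a connected separable double cover $f:Y\to X$ with involution $\gamma$. In any characteristic, $b$ is admissible if and only if the following holds.*

| Genera | Condition |
|---|---|
| $0<g_X<g_Y$ | $b(\Lambda,\Lambda)\subset\mathbf Z$ |
| $0=g_X<g_Y$ | $b(\Lambda,(1-\gamma)\Lambda)\subset\mathbf Z$ |
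| $g_X=g_Y=1$ | $b(\Lambda,\Lambda^\gamma)\subset\mathbf Z$ |
| $g_X=g_Y=0$ | none |

*Proof*: The lattice $\Lambda$ is a direct sum of cyclic $\mathbf Z[\Gamma]$-modules, each trivial, sign or regular. By Lemma 3.2, the corresponding factors of $A$ are $J_X$, $J_Y/f^*J_X$ and $J_Y$. Consider the block of $\phi_b$ attached to two summands with generators $\lambda,\mu$. By 3.3, its pull-back to $J_Y$ by the norms is
$$b(\lambda,\mu)+b(\lambda,\gamma\mu)\,\gamma\ \in\ \mathrm{End}(J_Y)\otimes\mathbf Q.\tag{5}$$

If neither summand is trivial, the kernels of the two norms are abelian varieties. So the block is a homomorphism if and only if (5) is one. If a summand is trivial, the block is $b(\lambda,\mu)\theta_X$, or is identified in the same way with $b(\lambda,\mu)f^*:J_X\to J_Y$ or its dual. Since $(f^*)^\vee f^*=2$, such a block is a homomorphism if and only if $g_X=0$ or $b(\lambda,\mu)\in\mathbf Z$.

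In the second line of the table, $\gamma=-1$ on $J_Y\ne0$. In the third, $\gamma=1$ on $J_Y\ne0$. In the fourth, $A=0$. Substituting in (5), and adding the conditions for the trivial summands, gives these three lines.

For the first line, suppose that $u+v\gamma$ is an endomorphism, with $u,v\in\mathbf Q$. Both eigenvalues $u\pm v$ occur, so both are integers. If $u$ and $v$ were not integers, $(1+\gamma)/2$ would be a non-trivial symmetric idempotent of $\mathrm{End}(J_Y)$. This would split the principal polarization, contradicting the irreducibility of the theta divisor. So (5) is an endomorphism exactly when both coefficients are integers. ∎

**Corollary 5.5.–** *Let $\tilde{\mathcal G}\to\mathcal G$ be a covering with generic fibre $\mathrm{SU}_r\to\mathrm{SU}_r/\mu_s$, attached to $Y\to X$, where $r\ge3$ and $\mu_s$ denotes the central subgroup of order $s$. In the four cases of Theorem 5.4, put respectively*
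$$m=s,\qquad m=s/(s,2),\qquad m=(s,2),\qquad m=1 .$$
*A line bundle of level $k$ descends if and only if $m/(m,r/s)$ divides $k$ and $Z$ acts trivially on its fibre at $e$. The last condition is automatic when $s$ is odd.*

*Proof*: The involution acts by $-1$ on $\Lambda/\tilde\Lambda=\mathbf Z/s$. The form of level $k$ induces on this group the pairing $(x,y)\mapsto k(r/s)(r-1)xy/s\in\mathbf Q/\mathbf Z$. The group $\Lambda^\gamma$ maps onto $(\mathbf Z/s)^\gamma$, because $H^1(\Gamma,\tilde\Lambda)=0$. In each case the condition of the table becomes $m\mid kr/s$.

The diagonalizable part of $Z$ is a subgroup of $\mu_s$ fixed pointwise by inversion, so it is trivial for odd $s$. ∎

**Remark 5.6.–** The only remaining absolutely almost simple groups which are not simply connected are the adjoint triality groups. Let $f:X'\to X$ be the associated triple cover. The basis of fundamental coweights gives $A=J_X\times J_{X'}$. At level $k$,
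$$\phi_b=k\begin{pmatrix}2&\mathrm{Nm}\\ f^*&\tfrac12(1+f^*\mathrm{Nm})\end{pmatrix}.$$
The last entry equals $2$ if $g_{X'}=g_X$, and has $\tfrac12$ as an eigenvalue otherwise. So $k$ is admissible if and only if $k$ is even or $g_{X'}=g_X$.
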